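\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\td}[1]{\widetilde{#1}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{Mahowald's Thom spectrum theorem and the $2$-subgroups of $O(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite $2$-group $G$, we show that $H\ul{\FF}_2$ is the Thom spectrum of a virtual vector bundle over a $G$-space with underlying space $\Omega^2S^3$ if and only if $G$ embeds in $O(3)$. If $G$ has sufficiently large rank, it is not such a Thom spectrum over any $G$-space.
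\end{abstract}

\maketitle

\section{Introduction}

The nontrivial map $S^1\to BO$ extends to a double loop map $\td\mu:\Omega^2S^3\to BO$. Its Thom spectrum was identified in \cite{Mahowald}.

\begin{thm}[Mahowald]\label{thm:M}
$(\Omega^2S^3)^{\td\mu}\simeq H\FF_2$.
\end{thm}

Behrens and Wilson \cite{BW} refined this to an equivalence of $C_2$-spectra between $H\ul\FF_2$ and a Thom spectrum over $\Omega^\rho S^{\rho+1}$. Hahn and Wilson \cite{HW} treated cyclic groups. Levy \cite{Levy} treated every finite $2$-subgroup of $O(2)$, using $\Omega^\lambda S^{\lambda+1}$ for the standard representation $\lambda$. He also proved that no other group can be reached by this construction, whatever the representation. All of these bases have connected fixed point spaces. We obtain more groups by dropping that property.

Up to conjugacy, a finite $2$-subgroup $G$ of $O(3)$ lies in $O(2)\times O(1)$. Let $\lambda$ and $\sigma$ be the resulting representations of dimensions $2$ and $1$. View $S^\sigma$ as the projective line of $1+\sigma$, based at the line $1$, with tautological bundle $L$. The class $1-L$ gives a map
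$$ \xi: Y:=\Omega^\lambda S^{\lambda+\sigma}\to\Omega^\infty\Sigma^\infty S^\sigma\to\Omega^\infty KO_G, $$
whose underlying map is $\td\mu$. Call a virtual representation $\nu$ of a group $K$ \emph{connective} if $\dim\nu^J\ge0$ for all $J\le K$. For $K\le G$, let $X^K$ be the union of the components of $Y^K$ on which the fiber of $\xi$ is connective. By Elmendorf's theorem, these are the fixed points of a $G$-space $X$ mapping to $Y$. Its underlying space is $\Omega^2S^3$.

\begin{thm}\label{thm:A}
For every finite $2$-group $G\subset O(2)\times O(1)$, there is an equivalence of $G$-spectra
$$ X^\xi\simeq H\ul\FF_2. $$
\end{thm}

If $\sigma$ is trivial then $X=Y$, and we recover the equivalences of \cite{BW,HW,Levy} at the prime $2$. The new groups are $C_{2^k}\times C_2$ for $k\ge2$, and the products of dihedral $2$-groups with $C_2$, beginning with $C_2^3$. No further group admits a refinement of Theorem~\ref{thm:M}.

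\begin{thm}\label{thm:B}
For a finite $2$-group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ embeds in $O(3)$.
\item $H\ul\FF_2$ is the Thom spectrum of a virtual vector bundle over a $G$-space with underlying space $\Omega^2S^3$.
\item $H\ul\FF_2$ is the Thom spectrum of a virtual vector bundle over a $G$-space whose underlying space is an $H$-space.
\end{enumerate}
\end{thm}

In (3), the product need not be compatible with the action or with the bundle. Our last result makes no assumption on the base.

\begin{thm}\label{thm:C}
There is an integer $n_0$ with the following property. If a finite group $G$ contains $C_2^{n_0}$, then $H\ul\FF_2$ is not the Thom spectrum of any virtual vector bundle over any $G$-space.
\end{thm}

The proof gives no value for $n_0$, and we do not know whether the $H$-space hypothesis can be deleted from Theorem~\ref{thm:B}. It is used only to show that $w_2w_3$ is not divisible by $w_1$ in the cohomology of the underlying space.

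\subsection*{Conventions}
Equivariant spectra are genuine. We write $H=H\FF_2$ and $\HH=H\ul\FF_2$. Homology has coefficients in $\FF_2$, and $\cA$ is the Steenrod algebra. The Poincar\'e series of homology is denoted $P(-)$, in the variable $q$. A \emph{bundle} is a virtual real equivariant vector bundle. Thom spectra are as in \cite[Ch.~X]{LMS}, so that $\Phi^K(X^\xi)\simeq(X^K)^{\xi^K}$.

\section{Equivariant preliminaries}

\subsection*{Thom classes}
Let $\HH^h=\Map(EG_+,H)$. Its connective cover is $\HH$. A bundle $\xi$ of dimension zero over $X$ has a canonical Thom class $U:X^\xi\to\HH^h$. If the fibers of $\xi$ are connective, then all geometric fixed points of $X^\xi$ are connective. In that case $X^\xi$ is connective, and $U$ lifts uniquely to $\HH$.

\subsection*{Geometric fixed points}
Let $G$ be a $2$-group whose Frattini quotient has rank $n$. The spectrum $\Phi^G\HH$ is an $H$-module, and
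\begin{equation}\label{eq:HK}
P(\Phi^G\HH)=P(H)\,p_n,\qquad p_n=(1-q)^{-n}\prod_{i=1}^n\bigl(1+(2^{i-1}-1)q\bigr).
\end{equation}
For elementary abelian groups this is due to Holler and Kriz \cite[Cor.~4]{HK}. The general case follows because $\Phi^G\HH$ depends only on the Frattini quotient \cite[\S3]{Kriz}, \cite[\S3]{Levy}.

Now let $V$ be an elementary abelian $2$-group and put $W=H^1(BV)$. Let $\RR_\alpha$ be the real line with character $\alpha\in W$. The spectrum $t=\Phi^V\HH^h$ is a commutative $H$-algebra, with
$$ R:=\pi_{-*}t=H^*(BV)[\alpha^{-1}:\alpha\ne0]. $$
Let $S$ be a space with trivial action, carrying a $V$-bundle $\zeta$ of dimension zero. The Thom isomorphism and $\Phi^VU$ give a map
$$ \psi:H_*(S)\cong H_*(S^{\zeta^V})\to H_*(t), $$
which shifts degrees by the locally constant function $\dim\zeta^V$. It is natural in $(S,\zeta)$ and multiplicative for external sums. We say that $(S,\zeta)$ is \emph{detected} if $\psi$ is injective. If $S$ is a point and $\zeta=\sum n_\alpha\RR_\alpha$, then $\Phi^VU$ is the unit $\prod_{\alpha\ne0}\alpha^{n_\alpha}$ of $R$. So adding a constant bundle of dimension zero to $\zeta$ multiplies $\psi$ by a unit.

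The space $BO^W=\prod_{\alpha\in W}BO$ carries the bundle $\bigoplus\xi_\alpha\otimes\RR_\alpha$, where $\xi_\alpha$ is the universal bundle of dimension zero on the factor $\alpha$. Here $\psi$ is a ring map, and it factors through $H_*(\Phi^V\HH)$.

\begin{lem}\label{lem:base}
Suppose $X^\xi\simeq\HH$ as $V$-spectra. Then $d=\dim\xi^V$ is nonnegative on $X^V$ and vanishes on exactly one component $X_0$. The fiber of $\xi$ over $X_0$ is zero, and $w_1(\xi^V)\ne0$ on $X_0$. The map $H_k(X_0)\to H_k(\Phi^V\HH)$ factors through $H_k(BO^W)$. It is bijective if $d$ takes no value in $[1,k]$.
\end{lem}

\begin{proof}
The spectrum $\Phi^V\HH$ is connective with $\pi_0=\FF_2$, and it is the wedge of the Thom spectra of the components of $X^V$. This gives the claims about $d$, about $w_1$, and about bijectivity. If the fiber over $X_0$ is $\sum n_\alpha\RR_\alpha$, then $\prod_{\alpha\neq0}\alpha^{n_\alpha}$ comes from $\pi_0\Phi^V\HH$, so every $n_\alpha$ is zero. Hence $\xi|_{X_0}$ is classified by a map to $BO^W$.
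\end{proof}

\subsection*{A detection lemma}

\begin{lem}\label{lem:detect}
Let $T$ be a finite $V$-spectrum, and let $U:T\to\HH^h$ be injective on underlying homology. Then $\Phi^VU$ is injective on homology.
\end{lem}

\begin{proof}
Choose $\theta_i\in\cA$ such that the classes $\theta_iU$ form a basis of the underlying cohomology of $T$. They give a composite
$$ \HH^h\wedge T\xrightarrow{1\wedge U}\HH^h\wedge\HH^h\to\bigvee_i\Sigma^{|\theta_i|}\HH^h $$
which is an underlying equivalence. Its source and target are cofree, because $T$ is finite. So it is an equivalence, and $t\wedge\Phi^VT\to t\wedge t$ is a split monomorphism. The claim follows, since $t$ is a nonzero wedge of suspensions of $H$.
\end{proof}

\section{Homology of the fixed points of $\Omega^\lambda S^{\lambda+\sigma}$}

\subsection*{Configurations}
Let $C$ be the space of finite configurations in $\lambda$ with labels in $S^\sigma$, where points labeled by the base point are deleted. Let $C_{\le k}$ be the subspace with at most $k$ points. Let $\td C\to C$ be the version in which such points are kept. Scanning gives a $G$-map $C\to Y$, which is an underlying equivalence. The transfer in $KO_G$ is the direct image, so the pullback of $\xi$ to $\td C$ is the sum of the bundles $1-L$ over the points of a configuration.

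Let $M$ run over the components of the orbit type strata of $\lambda/G$. Let $K_M$ be the isotropy group of a point over $M$. The spaces $(S^\sigma)^{K_M}$ form a bundle of labels over $M$, with fiber $S^1$ if $\sigma|_{K_M}$ is trivial and $S^0$ otherwise. Write $C_M$ and $\td C_M$ for the configuration spaces of $M$ with these labels. Write $Y_M$ for the space of compactly supported sections of the fiberwise smash product of $S^{TM}$ with the labels.

We use Hauschild's splitting (see \cite{Hauschild,RS}):
\begin{equation}\label{eq:split}
\td C^G=\prod_M\td C_M,\qquad C^G=\prod_MC_M,\qquad Y^G\simeq\prod_MY_M.
\end{equation}
Recall how the last equivalence arises. Restriction to closed unions of strata presents $Y^G$ as a tower of fibrations with fibers $Y_M$. Shrink supports into compact cores of the strata, chosen with disjoint tubular neighborhoods, and suspend in the normal directions. This gives a map $\prod Y_M\to Y^G$ which is an equivalence on each fiber of the tower. Under it, $C^G\to Y^G$ is the product of the scanning maps $C_M\to Y_M$, and $\xi$ is an external sum.

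\begin{lem}\label{lem:conf}
The map $H_*(\td C_M)\to H_*(C_M)$ is onto. For circle labels, the filtration of $C_M$ by number of points is injective on homology, and $P(C_M)$ does not depend on the twisting of the labels.
\end{lem}

\begin{proof}
For labels $S^0$ the map has a section. For circle labels, the $k$th filtration quotient is the Thom space of a rank $k$ vector bundle over the space of $k$-element subsets of $M$. Over that same space, the $k$-point part of $\td C_M$ is a bundle of $k$-tori. It maps to the filtration quotient by collapsing onto the normal bundle of a section. The Thom isomorphism and integration along the fibers show that this collapse is injective on cohomology. All three claims follow by induction on $k$.
\end{proof}

The scanning theorem \cite{McDuff,Bodigheimer} gives the following. For circle labels, or when $M$ is a point, $C_M\to Y_M$ is an equivalence. Otherwise $Y_M$ is a loop space with $\pi_0=\ZZ$, and every homology class of $Y_M$ comes from $C_M$ after translating enough times by a one-point configuration. This translation is a self-equivalence of $Y_M$. It adds the constant bundle $\RR[G/K_M]\otimes(1-\sigma)$ to $\xi$.

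Up to homology, the spaces $Y_M$ are as follows. Lemma~\ref{lem:conf} takes care of twisted labels on the annulus.
$$
\begin{array}{c|cccc}
\text{labels}&\text{point}&\text{interval}&\text{disk}&\text{annulus}\\ \hline
S^1&S^1&\Omega S^2&\Omega^2S^3&\Omega S^3\times\Omega^2S^3\\
S^0&S^0&\ZZ&\ZZ\times\Omega^2S^3&\ZZ\times\Omega S^2\times\Omega^2S^3
\end{array}
$$
Thus a component of $Y^G$ is specified by an integer $n_M$ for each stratum with labels $S^0$, where $n_M\in\{0,1\}$ if $M$ is a point. The fiber of $\xi$ on this component is
\begin{equation}\label{eq:fiber}
\RR[\Theta]\otimes(1-\sigma),\qquad \Theta=\sum n_M[G/K_M].
\end{equation}
In particular $\dim\xi^G=\sum n_M$.

\subsection*{Detection}
Let $F$ be the Frattini subgroup of $G$ and put $V=G/F$. Since $F$ is generated by squares, it acts trivially on $\sigma$ and by rotations on $\lambda$. Applying (\ref{eq:split}) to $F$ shows that $Y^F$ is connected. So $\xi^F$ is a $V$-bundle of dimension zero.

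\begin{prop}\label{prop:detect}
The pair $(Y^G,\xi^F)$ is detected.
\end{prop}

\begin{proof}
Suppose first that $F=1$. The $G$-spectrum $(C_{\le k})^\xi$ is finite, because spaces of $k$-element subsets of $\lambda$ have finite $G$-homotopy type. By Lemma~\ref{lem:conf} and Theorem~\ref{thm:M}, its Thom class is injective on underlying homology. Lemma~\ref{lem:detect} and passage to the colimit show that $(C^G,\xi)$ is detected.

Now let $F\ne1$. The map $z\mapsto z^{|F|}$ identifies $\lambda/F$ with a two-dimensional representation $\lambda'$ of $V$, on which some element acts by $-1$. Let $C'$, $\td C'$ and $\xi'$ be built from $\lambda'$ and $\sigma$. The homeomorphism $\lambda/G\cong\lambda'/V$ matches strata and labels, so
$$ C^G\cong(C')^V,\qquad \td C^G\cong(\td C')^V. $$
The $F$-invariant part of the sum of $1-L$ over an $F$-orbit is a single copy of $1-L$. Hence $\xi^F\cong\xi'$ over $\td C^G$. By Lemma~\ref{lem:conf}, the two bundles give the same map $\psi$ on $H_*(C^G)$. So $(C^G,\xi^F)$ is detected, by the first case.

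Finally, let $z\in H_*(Y^G)$ satisfy $\psi(z)=0$. Some translate of $z$ comes from $H_*(C^G)$. Translation multiplies $\psi$ by a unit, so this translate vanishes. Translation is invertible, so $z=0$.
\end{proof}

\section{The Mahowald theorem for subgroups of $O(3)$}

\begin{prop}\label{prop:count}
Coefficientwise, $P((X^G)^{\xi^G})\ge P(\Phi^G\HH)$.
\end{prop}

\begin{proof}
Let $\bar G$ be the image of $G$ in $O(2)$. There are four cases:
$$
\begin{array}{l|l}
\bar G&\text{strata of }\lambda/G\\ \hline
\text{trivial}&\text{disk}\\
\text{generated by a reflection}&\text{interval, disk}\\
\text{nontrivial group of rotations}&\text{point, annulus}\\
\text{dihedral of order at least }4&\text{point, two intervals, disk}
\end{array}
$$
The Frattini quotients of $\bar G$ have ranks $0,1,1,2$. Recall that $P(\Omega^2S^3)=P(H)$. Taking characters in (\ref{eq:fiber}) gives, for $K\le G$,
\begin{equation}\label{eq:char}
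\dim\xi^K=\frac2{|K|}\sum_{g\in K,\ \sigma(g)=-1}|\Theta^g|.
\end{equation}

Suppose $G=\bar G$. Then the open stratum has circle labels. The components with all $n_M\ge0$ are connective. Counting the shift by $\sum n_M$, a point contributes the factor $1+q$ and an interval the factor $1/(1-q)$, for either kind of label. A disk contributes $P(H)$, and an annulus $P(H)/(1-q^2)$. In the four cases the products are $P(H)$ times $p_0,p_1,p_1,p_2$.

Otherwise $G=\bar G\times O(1)$, and all labels are $S^0$. Write $n_0$, then $n_1,n_2$, then $m$, for the integers attached to the point, the intervals, and the open stratum. Only elements acting trivially on $\lambda$ have fixed points in the open orbit. So by (\ref{eq:char}), a component is connective provided the $n_i$ and $|\Theta|$ are nonnegative. After division by $P(H)$, such components contribute the following series.
\begin{enumerate}
\item For trivial $\bar G$, take $m\ge0$. This gives $p_1$.
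\item For a reflection, take $n_1\ge0$ and $n_1'=n_1+2m\ge0$. The shift is $(n_1+n_1')/2$, which gives $\sum(2k+1)q^k=p_2$.
\item For rotations, take $m\ge0$. With the factor $\Omega S^2$, this gives $(1+q)/(1-q)^2=p_2$.
\item For dihedral $\bar G$, take $n_1,n_2\ge0$ and $n_3=n_1+n_2+2m\ge0$. The shift is $n_0+(n_1+n_2+n_3)/2$, which gives
$$ (1+q)\sum_k\binom{2k+2}{2}q^k=\frac{(1+q)(1+3q)}{(1-q)^3}=p_3. $$
\end{enumerate}
In each case this agrees with (\ref{eq:HK}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The fibers of $\xi$ over $X$ are connective, so there is a Thom class $U:X^\xi\to\HH$. The construction commutes with restriction to subgroups. It therefore suffices to show that $\Phi^GU$ is an equivalence.

The underlying spectrum of $\Phi^F\HH$ is connective with $\pi_0=\FF_2$. So there is a $V$-map $\Phi^F\HH\to\HH^h$ which is the identity on the underlying $\pi_0$. Its composite with $\Phi^FU$ is nonzero on the fiber over the base point. Since $X^F$ is connected, this composite is the Thom class of $\xi^F$. Applying $\Phi^V$, we see that $\psi$ for $(X^G,\xi^F)$ factors through $H_*(\Phi^GU)$. So $H_*(\Phi^GU)$ is injective by Proposition~\ref{prop:detect}, and bijective by Proposition~\ref{prop:count}.

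Let $M$ be the open stratum. The identity component of $Y_M$ contains a loop on which $w_1(\xi^G)\ne0$. For circle labels, let the label of one point run around the circle. For labels $S^0$, interchange two points and translate back. Multiplication by this loop gives a map $S^1\times X^G\to X^G$, which exhibits $\Phi^G(X^\xi)$ as a retract of $S/2\wedge\Phi^G(X^\xi)$ through the bottom cell. Hence $2$ annihilates $\Phi^G(X^\xi)$, as it does $\Phi^G\HH$. A homology isomorphism between two such connective spectra is an equivalence.
\end{proof}

\section{The converse for $H$-spaces}

\subsection*{Stiefel--Whitney classes}

\begin{lem}\label{lem:SW}
Let $Z$ be a space with a bundle whose Thom spectrum is $H$.
\begin{enumerate}
\item In $H^*(Z)$, the kernel of multiplication by $w_1$ is the ideal $(w_1)$.
\item In degrees at most $5$, the quotient $H^*(Z)/(w_1)$ has basis $1,w_2,w_3,w_4,w_5$. In this quotient $w_2^2=0$.
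\item If $Z$ is an $H$-space, then $w_2w_3\notin(w_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $Z$ is connected, and $\theta\mapsto\theta U/U$ is a bijection $\cA\to H^*(Z)$. So $H^2(Z)=\{0,w_2\}$. Since $\Sq^2\Sq^1U=(w_1^3+w_1w_2)U$ is nonzero, we have $w_1^2=0$.

The ideal $(w_1)$ is closed under Steenrod operations, so it contains the image of $\cA\Sq^1$. Right multiplication by $\Sq^1$ is exact on $\cA$. Comparing dimensions shows that multiplication by $w_1$ is exact, and that $(w_1)$ is the image of $\cA\Sq^1$. This gives (1) and the basis in (2). Modulo $w_1$, the Wu formulas read
\begin{equation}\label{eq:Wu}
\Sq^1w_2=w_3,\qquad\Sq^1w_3=0,\qquad\Sq^1w_4=w_5,\qquad\Sq^1w_5=0.
\end{equation}
They exclude $w_2^2=w_4$.

For an $H$-space, Borel's theorem \cite[Thm.~7.11]{MM} makes $H^*(Z)$ a tensor product of monogenic algebras. The generators include $w_1$, $w_2$, and one of $w_3$ and $w_3+w_1w_2$. This gives (3).
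\end{proof}

\begin{prop}\label{prop:classes}
Let $G$ be a finite group and suppose $X^\xi\simeq\HH$. Assume that $w_2w_3\notin(w_1)$ in the underlying cohomology of $X$. Then there are classes $b\in H^1(BG)$ and $c\in H^2(BG)$ which do not both vanish on any subgroup of order $2$.
\end{prop}

\begin{proof}
Choose polynomials $v_j=1,w_2,w_3,w_4,w_5,\dots$ in the Stiefel--Whitney classes which give a basis of $H^*(X)/(w_1)$. By Lemma~\ref{lem:SW} and the Leray--Hirsch theorem, the equivariant classes $v_j$ and $w_1v_j$ form a basis of $H^*(X_{hG})$ over $H^*(BG)$. Let $b$ be the coefficient of $w_3$ in $w_2^2$, and let $c$ be the coefficient of $w_3$ in $w_2w_3$. These definitions commute with restriction. So it suffices to take $G=C_2$, assume $b=c=0$, and find a contradiction. Write $H^*(BC_2)=\FF_2[x]$, and let $\sigma$ be the sign representation.

All $w_i$ vanish at a point of the component $X_0$ of Lemma~\ref{lem:base}. So the expansions of their products have no constant term. In particular $w_1^2=aw_1$ with $a\in\{0,x\}$, and $H^*(X_{hG})/(w_1)$ is free on the $v_j$. In this quotient,
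$$ w_2^2=b_2w_2,\qquad w_2w_3=w_5+c_1w_4+c_3w_2, $$
with $b_2,c_1,c_3\in\FF_2[x]$. Apply $\Sq^1$ to the first relation and use (\ref{eq:Wu}). The coefficient of $w_3$ gives $b_2=0$. Then $w_3^2=\Sq^2(w_2^2)=0$. Applying $\Sq^1$ to the second relation now gives $c_1=c_3=0$. Thus
\begin{equation}\label{eq:w5}
w_5\equiv w_2w_3\pmod{w_1}.
\end{equation}

Write $\xi=\xi_0+\xi_1\otimes\sigma$ on $X_0$. We claim that $w_1(\xi_0)$ and $w_1(\xi_1)$ are both nonzero on some loop in $X_0$. Suppose that no component of $X^G$ has $d=1$. By Lemma~\ref{lem:base} and (\ref{eq:HK}), $H_1(X_0)$ is two-dimensional and maps isomorphically to $H_1(BO\times BO)$, which proves the claim. Suppose instead that some component has $d=1$. Its fiber is $1-\sigma$, which has $w_1=x$, so $a=x$. Choose a loop in $X_0$ on which $w_1(\xi_0)\ne0$. On $BC_2\times S^1$ the class $w_1=w_1(\xi_0)+w_1(\xi_1)$ satisfies $xw_1=w_1^2=0$. So $w_1(\xi_1)\ne0$ as well.

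For such a loop, with $\iota$ generating $H^1(S^1)$, the total class on $BC_2\times S^1$ is
$$ w=(1+\iota)\frac{1+x+\iota}{1+x}=1+\iota(x+x^2+\cdots). $$
Here $w_1=w_2w_3=0$ but $w_5\ne0$, contradicting (\ref{eq:w5}).
\end{proof}

\subsection*{The groups}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:A} shows that (1) implies (2), and (2) clearly implies (3). Assume (3), and take $b$ and $c$ from Proposition~\ref{prop:classes}. We must show that $G$ is cyclic or dihedral, or the product of such a group with $C_2$.

Both $H^1(BQ_8)$ and $H^2(BQ_8)$ restrict to zero on the center of $Q_8$. So $G$ contains no $Q_8$, which settles the case $|G|\le8$. Let $\td G$ be the central extension of $G$ classified by $c$. Let $G'=\ker b$, with preimage $\td G'$. Every involution of $G'$ lifts to an element of order $4$. So $\td G'$ has a unique involution, and is cyclic or generalized quaternion. Hence $G'$ is cyclic or dihedral, and we may assume that $G'\ne G$ and $|G'|\ge8$.

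The group $\td G'$ has a unique cyclic subgroup of largest order $2m$, where $m\ge4$. Let $N\le G'$ be its image. An element of $\td G$ acts on this subgroup by an exponent $u$ with $u^2\equiv\pm1\pmod{2m}$, because its square lies in $\td G'$. It follows that $u\equiv\pm1\pmod m$. So $G$ acts on $N$ by $\pm1$.

If $G'=N$, then $G$ is cyclic, $N\times C_2$, dihedral, or generalized quaternion. The last case is excluded.

If $G'$ is dihedral, the centralizer of $N$ is abelian of index $2$ in $G$. If it is cyclic, then $G$ is dihedral or semidihedral, and a semidihedral group contains $Q_8$. Otherwise the centralizer is $N\times\langle s\rangle$ with $s^2=1$. Let $y\in G'\setminus N$, and let $z$ be the involution of $N$. If $ysy=s$, then $G=G'\times C_2$. If not, then $ysy=sz$. In that case $ys$ and an element of order $4$ in $N$ generate $Q_8$, which is excluded.
\end{proof}

\section{Groups of large rank}

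Suppose that Theorem~\ref{thm:C} fails. Then for every $n$ there is a $C_2^n$-space $X_n$ with a bundle whose Thom spectrum is $\HH$. We pass to a nonequivariant limit of the $X_n$, and find a contradiction in the fundamental groups of its mapping spaces.

\subsection*{A limit}
Let $I_n$ be the kernel of the underlying map $H^*(BO)\to H^*(X_n)$. Let $I$ be the degreewise limit of the $I_n$ along a nonprincipal ultrafilter. In any finite range of degrees, $I=I_n$ for arbitrarily large $n$. So $I$ is an ideal closed under Steenrod operations, and
\begin{equation}\label{eq:compl}
H^*(BO)=I\oplus\{\theta U/U:\theta\in\cA\}.
\end{equation}
Parts (1) and (2) of Lemma~\ref{lem:SW} hold for $\cK=H^*(BO)/I$. Put $\bar\cK=\cK/(w_1)$.

A \emph{pro-$2$ space} is a pro-object of spaces with finitely many components and finitely many nonzero homotopy groups, each a finite $2$-group. By Stone duality, a cosimplicial Boolean algebra is the cochain algebra of a simplicial profinite set. The latter has a completion which is a pro-$2$ space with the same cohomology \cite{Morel}.

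\begin{lem}
There is a pro-$2$ space $Z$ with $H^*(Z)\cong\bar\cK$ as an unstable algebra.
\end{lem}

\begin{proof}
Consider the double cover of $X_n$ classified by $w_1$. By the Gysin sequence and Lemma~\ref{lem:SW}, its cohomology is free over $H^*(X_n)/(w_1)$ on $1$ and a class $u$ of degree $1$. Since $\Sq^1w_2=w_3\ne0$, we have $u^2\neq w_2$, so $u^2=0$. We may thus repeat the construction with $u$ in place of $w_1$, indefinitely. The colimit of the cochains on this tower is a cosimplicial Boolean algebra with cohomology $H^*(X_n)/(w_1)$. Take the ultraproduct of these algebras over $n$.
\end{proof}

\begin{lem}\label{lem:generic}
Fix $V$ and $\ell$. There is a $V$-space $X$ with $X^\xi\simeq\HH$ such that every element of $I$ of degree at most $\ell$ vanishes in $H^*(X_{hV})$.
\end{lem}

\begin{proof}
Take $n$ large with $I=I_n$ through degree $\ell$. Expand these elements of $I$ in a Leray--Hirsch basis for the Borel cohomology of $X_n$. The coefficients are forms of positive degree on $\FF_2^n$, with number and degrees bounded independently of $n$. Repeated use of the Chevalley--Warning theorem gives a subspace isomorphic to $V$ on which they vanish as polynomials. Restrict to this subgroup.
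\end{proof}

\subsection*{Mapping spaces}
Let $Z(W)$ be the component of the constant map in $\Map(BV,Z)$. This is a pointed pro-$2$ space, functorial for all linear maps of $W=H^1(BV)$. By the theorem of Lannes and Morel \cite{Lannes,Morel}, its cohomology is the trivial component $(T_V\bar\cK)_0$ of Lannes' functor. Recall that $T_V$ is exact and preserves tensor products and suspensions.

Let $m:BV\times BO^W\to BO$ classify $\bigoplus\xi_\alpha\otimes\RR_\alpha$. The indecomposables of $H^*(BO)$ are $\Sigma\FF_2[z]$. They are detected by the map $\Sigma BC_{2+}\to BO$ classifying the product of the reduced M\"obius bundle with the tautological line bundle. On indecomposables, $m^*$ is
\begin{equation}\label{eq:indec}
f(z)\mapsto(f(z+\alpha))_{\alpha\in W}.
\end{equation}
This is adjoint to the standard isomorphism $T_V\FF_2[z]\cong\prod_\alpha\FF_2[z]$. Since $H^*(BO^W)$ is polynomial, it follows that $(T_VH^*BO)_0\cong H^*(BO^W)$.

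Hence $(T_V\cK)_0=H^*(BO^W)/J$, where $J$ is the ideal generated by the coefficients of $m^*I$ with respect to a basis of $H^*(BV)$. Let $D(W)\subset H_*(BO^W)$ be the annihilator of $J$. Then
$$ \bar D(W):=H_*(Z(W)) $$
is the kernel in $D(W)$ of the cap product with $\sum_\alpha w_1(\xi_\alpha)$. The exact sequence $0\to\Sigma\bar\cK\to\cK\to\bar\cK\to0$ shows that the Poincar\'e series of $D(W)$ is $1+q$ times that of $\bar D(W)$.

Write $H_*(BO)=\FF_2[\beta_1,\beta_2,\dots]$ as usual, and let $s_i$ be the nonzero primitive of degree $i$. The $s_i$ span the image of the reduced homology of $\Sigma BC_{2+}$. A superscript $\alpha$ indicates the factor $\alpha$ of $BO^W$. Put $x_\alpha=\beta_1^\alpha$, so that $s_2^\alpha=x_\alpha^2$.

\begin{prop}\label{prop:D}
Let $\dim W\le3$.
\begin{enumerate}
\item $\psi$ is injective on $D(W)$.
\item $D(W)$ contains all the $s_i^\alpha$.
\item $D_k(W)\cong H_k(\Phi^V\HH)$ for $k\le3$.
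\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $v\in D_k(W)$ satisfy $\psi(v)=0$. Work in $R\otimes H^{\le k}(BO^W)$, where $\varepsilon=\Phi^VU$ is a unit. For $\theta\in\cA$, the class $\Phi^V(\theta U)=m^*(\theta U/U)\,\varepsilon$ factors through $\Phi^VU$, so it vanishes on $v$. The classes in $m^*(I)\,\varepsilon$ also vanish on $v$, since $J$ is an ideal. By (\ref{eq:compl}), all of $m^*(H^*BO)\,\varepsilon$ vanishes on $v$. Distinct elements of $W$ differ by a unit of $R$. So (\ref{eq:indec}) and the Chinese remainder theorem show that $m^*(H^*BO)$ spans $R\otimes H^{\le k}(BO^W)$ over $R$. Hence $v=0$.

(2) Apply Lemma~\ref{lem:generic} to $C_2$, with $\ell\ge4$. Both $w_1^2$ and a class congruent to $w_2^2$ modulo $w_1$ lie in $I$. So each fiber $d(1-\sigma)$ over a fixed point has $w_1=w_2=0$, which means that $4\mid d$. By Lemma~\ref{lem:base}, $H_1(X_0)\cong H_1(BO\times BO)$. So $X_0$ contains a loop on which $\xi$ is the reduced M\"obius bundle tensored with $\sigma$. As $\ell$ is arbitrary, $I$ vanishes on $\Sigma BC_{2+}$.

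For general $W$, map $\Sigma BC_{2+}$ to the factor $\alpha$ of $BO^W$. The restriction of $m$ to $BV\times\Sigma BC_{2+}$ factors through $\Sigma BC_{2+}\to BO$. So $J$ vanishes on the $s_i^\alpha$.

(3) Suppose that $I$ vanishes through degree $16$ on the bundle $h(\sigma-1)$ over $BC_2$. We claim that $16\mid h$. Otherwise let $2^j\le8$ be the largest power of $2$ dividing $h$. The generator of $H_{2^{j+1}}(BC_2)$ maps to the term of degree $2^{j+1}$ in $(1+\beta_1+\beta_2+\cdots)^h$. This term is $\beta_2^{2^j}$ plus a multiple of $\beta_1^{2^{j+1}}=s_{2^{j+1}}$. By (2), $I$ annihilates $\beta_2^{2^j}$. So do the classes $\theta U/U$, because the ring map $H_*(MO)\to H_*(H)$ kills $\beta_2$. This contradicts (\ref{eq:compl}).

Now apply Lemma~\ref{lem:generic} to $V$, with $\ell\ge16$. By the claim, the character of the fiber over any fixed point is divisible by $32$. Its average $d$ is therefore divisible by $4$. By Lemma~\ref{lem:base}, $H_k(X_0)\cong H_k(\Phi^V\HH)$ for $k\le3$. If $\ell$ is large enough, the image of $H_k(X_0)$ in $H_k(BO^W)$ lies in $D_k(W)$ for these $k$. So $D_k(W)\to H_k(\Phi^V\HH)$ is onto, and it is injective by (1).
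\end{proof}

By (\ref{eq:HK}), the Poincar\'e series of $\bar D(W)$ for $\dim W=1,2,3$ begin
\begin{equation}\label{eq:dims}
1+q+2q^2,\qquad 1+3q+6q^2,\qquad 1+7q+22q^2+51q^3.
\end{equation}
From now on, Latin indices denote nonzero elements of $W$. A \emph{line} is a triple $\{a,b,c\}$ with $a+b+c=0$. The classes $y_a=x_a+x_0$ form a basis of $\bar D_1(W)$.

We need two kinds of elements in the kernel of $\psi$. If $L$ is the tautological bundle on $BC_2$, then $(L-1)\otimes\RR_a$ has $\Phi^VU=1+a^{-1}w_1(L)$. So $\psi(x_a)$ is the Hurewicz image of $a^{-1}$, and $\psi(\beta_i^a)=\psi(x_a)\psi(\beta_{i-1}^0)$. We also have $\psi(\beta_2^0)=0$ and $s_3=\beta_1^3+\beta_1\beta_2+\beta_3$. It follows that $\psi$ kills
\begin{equation}\label{eq:ker}
s_3^a+x_a^2y_a\qquad\text{and}\qquad x_ax_b+x_ax_c+x_bx_c\quad(\{a,b,c\}\text{ a line}).
\end{equation}

\begin{lem}\label{lem:coprod}
Let $\dim W\le3$. The kernel of the reduced coproduct $\bar D_2\to\bar D_1^{\otimes2}$ is spanned by the $x_\alpha^2$. Its image is spanned by the commutators $[y_a,y_b+y_c]$, where $\{a,b,c\}$ is a line. If $\dim W=3$, the iterated coproduct $\bar D_3\to\bar D_1^{\otimes3}$ has rank at least $8$.
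\end{lem}

\begin{proof}
The $x_\alpha^2$ span the primitives of $H_2(BO^W)$, and they lie in $\bar D_2$. By (\ref{eq:dims}), the image has dimension $0$, $2$, $14$ for $\dim W=1,2,3$.

Let $\dim W=2$. The image consists of symmetric tensors that vanish under each projection $W\to W/a$. So it lies in the span of $\sum y_e\otimes y_e$ and the three commutators $[y_e,y_{e'}]$. As a $GL(W)$-module, this span is the sum of a trivial module of dimension $2$ and the irreducible module spanned by the $[y_a,y_b+y_c]$. The image is one of these two summands. If it were the trivial one, $\bar D_2$ would contain
$$ y_ay_b+y_ay_c+y_by_c+x_0^2=x_ax_b+x_ax_c+x_bx_c. $$
This contradicts (\ref{eq:ker}) and Proposition~\ref{prop:D}(1). For $\dim W=3$, the seven lines now supply $14$ independent elements of the image.

For $\dim W=3$, the kernel of the iterated coproduct on $H_3(BO^W)$ has dimension $72$, with basis the $x_\alpha^2x_{\alpha'}$ and the $s_3^\alpha$. Its intersection with $\bar D_3$ lies in the $64$-dimensional span of the $x_\alpha^2y_a$ and the $s_3^\alpha$. By (\ref{eq:ker}), this span contains $21$ independent elements of $\ker\psi$. These are the seven classes $s_3^a+x_a^2y_a$ and, for each line, two classes of the form
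$$ (x_a+x_b)(x_ax_b+x_ax_c+x_bx_c)=x_a^2(y_b+y_c)+x_b^2(y_a+y_c). $$
Since $\psi$ is injective on $\bar D_3$, the intersection has dimension at most $43$. So the rank is at least $51-43=8$.
\end{proof}

\subsection*{Fundamental groups}
Let $\Pi(W)=\pi_1Z(W)$, a pro-$2$ group. Filter $\Lambda(W)=\FF_2[[\Pi(W)]]$ by the powers of its augmentation ideal $\fm$. Let $Q(W)$ be the algebra generated by the $y_a$, subject to $[y_a,y_b+y_c]=0$ for all lines $\{a,b,c\}$. This is the mod $2$ holonomy algebra, in the sense of Kohno \cite{Kohno}, of the projective geometry of $W$.

\begin{lem}\label{lem:gr}
For $\dim W\le3$ there is a natural surjection $Q(W)\to\gr\Lambda(W)$. For $\dim W=3$ it is bijective in degrees at most $4$.
\end{lem}

\begin{proof}
We have $H_1(\Pi)=\bar D_1$, and $\bar D_2\to H_2(\Pi)$ is onto. The class $x_\alpha^2$ is the image of $s_3^\alpha$ under the dual of $\Sq^1$, and both classes come from $Z(\FF_2)$. The group $\Pi(\FF_2)$ is procyclic, so $\Sq^1$ vanishes on its $H^2$. Hence $x_\alpha^2$ maps to zero in $H_2(\Pi)$. By Lemma~\ref{lem:coprod}, $H^2(\Pi)$ is thus the degree $2$ part of the quadratic dual $Q^!$ of $Q$.

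The algebra $Q^!$ is the exterior algebra on classes $\omega_a$, modulo $\omega_a\omega_b+\omega_a\omega_c+\omega_b\omega_c$ for each line. For $\dim W=3$, a complete flag sorts the generators into layers of sizes $1$, $2$ and $4$. A product of two generators from one layer can be rewritten using a lower layer. So $\dim Q^!_3\le8$, and Lemma~\ref{lem:coprod} shows that $Q^!_3\to H^3(\Pi)$ is injective.

We now argue as Positselski and Vishik do \cite{PV}. Filtering the cobar complex gives a spectral sequence
$$ E_1^{i,j}=\Ext^{i,j}_{\gr\Lambda}(\FF_2,\FF_2)\Rightarrow H^i(\Pi),\qquad d_r:E_r^{i,j}\to E_r^{i+1,j-r}. $$
Here $E_1^{i,j}=0$ for $j<i$, and $E_1^{1,j}=0$ for $j\ne1$. The group $E_1^{2,j}$ is dual to the minimal relations of $\gr\Lambda$ in degree $j$. No differential hits it, and $H^2(\Pi)$ consists of products. So $E_1^{2,2}=Q^!_2$, which gives the surjection and shows that $E_1^{3,3}=Q^!_3$. Moreover $E_\infty^{2,j}=0$ for $j>2$.

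The only differential that can leave $E^{2,3}$ or $E^{2,4}$ is $d_1:E_1^{2,4}\to E_1^{3,3}$. For $\dim W=3$ it vanishes, because $Q_3^!$ injects into $H^3(\Pi)$. So $\gr\Lambda$ has no minimal relations in degrees $3$ and $4$.
\end{proof}

It remains to examine the cubic terms of the relations. Rybnikov \cite{Rybnikov} used terms of this order to distinguish fundamental groups of arrangements. Here functoriality determines them up to one constant.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix a generator of $\Pi(\FF_2)$. Let $g_a\in\Pi(W)$ be its image under the map $\FF_2\to W$ with $1\mapsto a$. The element $u_a=g_a-1$ represents $y_a$.

Let $\dim W=2$, with line $\{a,b,c\}$. Then $[u_a,u_b+u_c]\in\fm^3$. Writing $(g,h)=g^{-1}h^{-1}gh$ and expanding, we get
$$ (g_a,g_b)(g_a,g_c)-1\equiv[u_a,u_b+u_c]+u_b[u_b,u_a]+u_c[u_c,u_a]\pmod{\fm^4}. $$
By the theorem of Jennings and Quillen \cite{Quillen}, the class in $\fm^3/\fm^4$ of an element $g-1\in\fm^3$ is a Lie polynomial in the $y_e$. The right side shows that our class is invariant under exchanging $b$ and $c$. The Lie polynomials of degree $3$ are spanned by the three elements $[y_e,[y_a,y_b]]$, whose sum is zero. So the invariant ones are the multiples of
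$$ [y_a,[y_a,y_b]]=[y_b^2+y_c^2,y_a]. $$
Hence, for some $\epsilon\in\FF_2$,
\begin{equation}\label{eq:cubic}
[u_a,u_b+u_c]\equiv\sum_{e\in\{b,c\}}\bigl(u_e[u_e,u_a]+\epsilon[u_e^2,u_a]\bigr)\pmod{\fm^4}.
\end{equation}
By functoriality, this holds for every line in every $W$, with the same $\epsilon$.

Let $\dim W=3$. Sum (\ref{eq:cubic}) over the three lines through $a$. We find that commutation with $\sum_eu_e$ raises the filtration by $2$, so it induces a derivation of $\gr\Lambda$. Add to it the inner derivation given by $\epsilon\sum_ey_e^2$. The result is a derivation $\partial$ which agrees in degree $1$ with the operator
$$ \delta(v)=\sum_ey_e[y_e,v]. $$
On the other hand,
$$ \delta(vv')=\delta(v)v'+v\delta(v')+\sum_e[y_e,v][y_e,v']. $$
Fix a line $\{a,b,c\}$, and apply both $\partial$ and $\delta$ to the relation $[y_a,y_b+y_c]=0$. This gives
\begin{equation}\label{eq:obstruction}
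\sum_e\bigl[[y_e,y_a],[y_e,y_b+y_c]\bigr]=0
\end{equation}
in $\gr_4\Lambda$. By Lemma~\ref{lem:gr}, the same equation holds in $Q(W)$. We show that it does not.

Take the free associative algebra on symbols $v_e$, for the four points $e$ off the line. For such $e$, let $y_e$ act by left multiplication by $v_e$. For $f\in\{a,b,c\}$, let $y_f$ act by the derivation $v_e\mapsto[v_e,v_{e+f}]$. The relations of $Q(W)$ for a line $\{f,e,e+f\}$ hold by construction. The relations for $\{a,b,c\}$ hold because $y_a+y_b+y_c$ acts by commutation with $\sum v_e$, and each $y_f$ annihilates $\sum v_e$.

The terms of (\ref{eq:obstruction}) with $e\in\{a,b,c\}$ are zero. So its left side acts as multiplication by
$$ \sum_{e\notin\{a,b,c\}}\bigl[[v_e,v_{e+a}],[v_e,v_{e+b}+v_{e+c}]\bigr]. $$
The word $v_ev_{e+a}v_ev_{e+b}$ occurs here exactly once. This contradicts (\ref{eq:obstruction}).
\end{proof}

\end{document}
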